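\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\near}{\mathrm{near}}

\title{Computable Surfaces Without Computable Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, up to homeomorphism, exactly one Turing jump is needed to triangulate the surfaces that have a computable atlas, and exactly three are needed for the surfaces that have a computable complete metric. The lower bounds hold for manifolds of every dimension $d\geq 2$. This settles, for surfaces, a question of Aguilar and Conde \cite{aguilar} on how computable structures relate to triangulations.
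\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{manifold} is connected, Hausdorff, second countable and without boundary. A \emph{surface} is a manifold of dimension $2$. We compare three ways of presenting a manifold relative to an oracle $X\subseteq\N$, and we drop $X$ from the terminology when $X=\emptyset$.

A locally finite simplicial complex with vertices in $\N$ is \emph{$X$-computable} if $X$ decides the vertex set and computes, from each vertex, the finite list of simplices containing it. Call a space \emph{$X$-triangulable} if it is homeomorphic to the realization of such a complex. An \emph{$X$-computable atlas} on a $d$-manifold is a sequence of charts $\psi_i:O_i\to\R^d$ covering it such that, uniformly in $i$ and $j$, the set $\psi_i(O_i\cap O_j)$ is $X$-c.e.\ open and $\psi_j\circ\psi_i^{-1}$ is $X$-computable on this set. This is the notion of \cite{aguilar}, taken uniformly in the charts. An \emph{$X$-computable Polish space} is a complete metric space with a dense sequence $(x_i)_i$ of \emph{special points} whose distances are uniformly $X$-computable. A ball is \emph{basic} if its center is special and its radius is rational.

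By Rad\'o's theorem \cite{rado}, every surface can be triangulated. Aguilar and Conde \cite[Section~7]{aguilar} ask how computable structures on manifolds are related to triangulations. The closest earlier result is due to Harrison-Trainor and Melnikov \cite{closed}: a computable Polish space that is a closed surface has an arithmetical triangulation. A closed surface is homeomorphic to a finite complex, so the difficulty there lies in the triangulating map. For noncompact surfaces there are continuum many homeomorphism types \cite{richards} (see \cite{bergfalk} for their descriptive set theory), and the complex itself may be hard to compute. Spaces that have one kind of effective presentation but, even up to homeomorphism, lack another have been constructed in \cite{harrison,spectra,abelian,counterex,bosserhoff}. To our knowledge it was open whether a manifold with a computable atlas or metric can fail to be $\emptyset$-triangulable. We show that it can, and for surfaces we find the exact number of jumps.

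\begin{theorem}\label{mainAtlas}
\begin{itemize}
\item[(i)] Every surface with a computable atlas is $\emptyset'$-triangulable.
\item[(ii)] For every $d\geq2$, some smooth $d$-manifold has a computable atlas but is not $\emptyset$-triangulable. For $d=2$ there is such a Riemann surface, with all transition maps restrictions of the identity of $\C$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mainMetric}
\begin{itemize}
\item[(i)] Every computable Polish space that is a surface is $\emptyset'''$-triangulable.
\item[(ii)] For every $d\geq2$, some computable Polish space is homeomorphic to a smooth $d$-manifold but is not $\emptyset''$-triangulable.
\end{itemize}
\end{theorem}

Both theorems relativize. In particular, the surface of Theorem \ref{mainMetric}(ii) is a computable Polish space that carries no computable atlas, and not even a $\emptyset'$-computable one. The upper bounds concern only surfaces, and they bound the complexity of the complex, not that of the homeomorphism.

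The lower bounds adapt the method by which Bosserhoff \cite{bosserhoff} obtained a c.e.\ closed subset of $[0,1]$ with no computably compact copy. That method makes a difference of one quantifier visible in the Cantor-Bendixson ranks of marked points, and measures it with the classes of Feiner \cite{feiner}. The upper bounds use the classification of noncompact surfaces. Section \ref{prelim} reviews both tools.

\section{The Feiner classes and the space of ends}\label{prelim}

For a computable $c:\N\to\N\setminus\{0\}$, the class $\Sigma^0_c(X)$ consists of the sets $A$ for which there is an $e$ with
\[
n\in A\ \Leftrightarrow\ n\in W_e^{X^{(c(n)-1)}}\qquad\text{for all }n.
\]
Equivalently, from $n$ one can compute a $\Sigma^0_{c(n)}(X)$ statement that holds iff $n\in A$. The class is closed under finite modifications. We need the following relativized form of \cite[Lemma~2.1]{bosserhoff}.

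\begin{lemma}\label{separate}
For every $X$ there are a set $A$ of odd numbers and an $X$-computable predicate $R$ such that:
\begin{itemize}
\item[(i)] $A$ is not the set of odd elements of any member of $\Sigma^0_{n\mapsto 2n+2}(X)$.
\item[(ii)] For odd $n$, we have $n\notin A\ \Leftrightarrow\ (\exists^\infty k_1)\cdots(\exists^\infty k_{n+1})(\forall\ell)\ R(\langle n,k_1,\ldots,k_{n+1},\ell\rangle)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $2e+1$ into $A$ iff $2e+1\notin W_e^{X^{(4e+3)}}$. This gives (i). The statement $n\notin A$ is $\Sigma^0_{2n+2}(X)$, hence $\Pi^0_{2n+3}(X)$, uniformly in odd $n$. Now (ii) is the normal form of \cite[Theorem~14.XVIII]{rogers}, whose proof relativizes and is uniform in the number of quantifiers.
\end{proof}

Let $M$ be a noncompact manifold, or the realization of an infinite connected locally finite complex. The subsets of $M$ with compact boundary, taken modulo relatively compact sets, form a countable Boolean algebra. Its Stone space $E(M)$ is the \emph{space of ends} of $M$. A set $O$ with compact boundary determines a clopen set $\widehat O\subseteq E(M)$. If $O$ is also open, we say that it \emph{surrounds} the ends in $\widehat O$.

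An open subset of a surface is \emph{planar} if each of its components embeds in the plane. Equivalently, it contains neither a punctured torus nor a M\"obius band. An end is \emph{planar} (\emph{orientable}) if it is surrounded by a planar (orientable) set. Write $E_1(M)\supseteq E_2(M)$ for the closed sets of nonplanar and of nonorientable ends. The genus of $M$ is infinite iff $E_1(M)\neq\emptyset$. There are four \emph{orientability classes}. A surface is orientable, or has $E_2(M)\neq\emptyset$, or else is \emph{even} or \emph{odd} according to the parity of the number of crosscaps in its large compact subsurfaces.

\begin{fact}[Ker\'ekj\'art\'o; Richards {\cite[Theorem~1]{richards}}]\label{classification}
Two noncompact surfaces of the same genus and orientability class are homeomorphic iff their triples $(E,E_1,E_2)$ are homeomorphic.
\end{fact}

\section{Outline of the proofs of Theorems \ref{mainAtlas} and \ref{mainMetric}}

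The three kinds of presentation differ in how hard it is to recognize a handle. In a triangulation, a handle that has been seen is permanent, so the existence of a handle is $\Sigma^0_1$. In an atlas, a handle can be folded flat when new overlaps of charts are enumerated, and its existence becomes $\Sigma^0_2$. In a complete metric space, a $\Sigma^0_3$ event can remove a curve from the handle, and its existence becomes $\Sigma^0_4$. One handle does not suffice to exploit these differences, because locating a given part of the surface in an arbitrary copy costs a fixed number of quantifiers. Following \cite{bosserhoff}, we exceed this fixed cost by iterating a Cantor-Bendixson derivative and marking the points whose ranks are to be recorded. Our points are ends. Handles take the role of the clopen sets in \cite{bosserhoff}, and Cantor sets of ends take the role of the marking intervals.

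Now let $M$ be as in Section \ref{prelim}. A \emph{twist} is a continuous map $M\to\R/\Z$ that has compact support and is not null-homotopic. Call an end \emph{proper}, or \emph{$1$-proper}, if every set surrounding it contains the support of a twist. Call it \emph{$(n+1)$-proper} if it is an accumulation point of $n$-proper ends. The sets of $n$-proper ends are closed and decrease with $n$. An end has \emph{proper rank} $n$ if it is $n$-proper and not $(n+1)$-proper.

Call a clopen subset of $E(M)$ \emph{plain} if it is the union of a clopen set without isolated points and a clopen set in which the isolated points are dense. The plain sets form an ideal, the Ershov-Tarski ideal \cite{goncharov}. An end is \emph{singular} if it lies in no plain set, and \emph{distinguished} if it is an isolated point of the set of singular ends. Our topological invariant is
\[
\rho(M):=\{n\geq1 ~:~ M\text{ has a distinguished end of proper rank }n\}.
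\]

We will prove three propositions.

\begin{proposition}\label{invariantBound}
If $M$ is $X$-triangulable, then $\rho(M)\in\Sigma^0_{n\mapsto2n+2}(X)$.
\end{proposition}

\begin{proposition}\label{examples}
\begin{itemize}
\item[(i)] There is a noncompact surface $M$ with $\rho(M)\notin\Sigma^0_{n\mapsto2n+2}(\emptyset)$ that has a computable atlas whose transition maps are restrictions of the identity.
\item[(ii)] There is a computable Polish space $M$ that is a noncompact surface with $\rho(M)\notin\Sigma^0_{n\mapsto2n+2}(\emptyset'')$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{triangulate}
A surface with an $X$-computable atlas is $X'$-triangulable. A surface that is an $X$-computable Polish space is $X'''$-triangulable.
\end{proposition}

These give both theorems for $d=2$. For $d>2$, take the product with the sphere $\Sph^{d-2}$. This preserves the existence of a computable atlas or metric, so it remains to observe:

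\begin{lemma}
If $M$ is a noncompact manifold and $k\geq1$, then $\rho(M\times\Sph^k)=\rho(M)$.
\end{lemma}
\begin{proof}
The fibers of the projection to $M$ are compact and connected. So $O\mapsto O\times\Sph^k$ identifies the two end spaces, and every set surrounding an end of the product contains a surrounding set of the form $O\times\Sph^k$. A twist supported in $O$ pulls back to a twist supported in $O\times\Sph^k$. Conversely, a twist $f$ supported in $O\times\Sph^k$ vanishes on some fiber. It therefore has nonzero degree on a loop in some $M\times\{y\}$, and $f(\cdot,y)$ is a twist supported in $O$. Thus the proper ends correspond.
\end{proof}

\section{Proof of Proposition \ref{invariantBound}}

In this section $K$ is an infinite connected $X$-computable complex with realization $M$. For a set $U$ of vertices, let $\delta U$ be the set of edges with exactly one endpoint in $U$. If $\delta U$ is finite, the open star of $U$ has compact boundary and determines a clopen set $\widehat U\subseteq E(M)$. Every clopen set arises in this way, and $\widehat U=\emptyset$ iff $U$ is finite.

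\begin{lemma}\label{codes}
There are uniformly $X$-computable vertex sets $U_c$ and a $\Pi^0_1(X)$ set of \emph{valid} codes $c$ such that the $U_c$ with $c$ valid are exactly the sets $U$ with $\delta U$ finite. On valid codes, the Boolean operations are $X$-computable and the finiteness of $U_c$ is $\Sigma^0_1(X)$. In particular, the algebra of clopen subsets of $E(M)$ is $X'$-computable.
\end{lemma}
\begin{proof}
Fix a vertex $v_0$ and compute, for each vertex $v$, an edge path from $v_0$ to $v$. A code is a pair $c=(D,b)$, where $D$ is a finite set of edges and $b\in\{0,1\}$. Put $v\in U_c$ iff the number of steps of this path that lie in $D$ is congruent to $b$ modulo $2$. Call $c$ valid if $\delta U_c=D$. Since $K$ is connected, a set $U$ is determined by $\delta U$ and by whether $v_0\in U$. So each $U$ with $\delta U$ finite has a valid code.

The set $\delta(U\cap U')$ can be found by inspecting the edges in $\delta U\cup\delta U'$, and complements are immediate. Finally, for valid $c$, the set $U_c$ is finite iff there is a finite vertex set $F$ that has $\delta F=D$ and agrees with $U_c$ at $v_0$.
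\end{proof}

For valid $c$, let $\Prop(c,n)$ say that $\widehat{U_c}$ contains an $n$-proper end.

\begin{lemma}\label{base}
On valid codes, $\Prop(c,1)$ is $\Pi^0_2(X)$.
\end{lemma}
\begin{proof}
Let $U=U_c$ and let $O$ be its open star. We show that the following are equivalent:
\begin{itemize}
\item[(i)] $\widehat O$ contains a proper end.
\item[(ii)] For every compact $L\subseteq M$, the set $O\setminus L$ contains the support of a twist.
\item[(iii)] For every finite vertex set $F$ there is a finitely supported integral $1$-cocycle on $K$ that is nonzero only on edges with both endpoints in $U\setminus F$, and whose sum along some closed edge path is nonzero.
\end{itemize}
This suffices, since $X$ decides whether a finitely supported cochain is a cocycle, which makes (iii) a $\Pi^0_2(X)$ condition.

``(i)$\Rightarrow$(ii)'': The set $O\setminus L$ surrounds the proper end.

``(ii)$\Rightarrow$(i)'': Suppose (i) fails. By compactness of $\widehat O$ there are open sets $O_1,\ldots,O_k$ with compact boundaries, none containing the support of a twist, whose union contains $O$ up to a relatively compact set. Replace $O_i$ by $O_i\setminus\bigcup_{j<i}\overline{O_j}$. Then the $O_i$ are disjoint and cover $O\setminus L$ for some compact $L$. A map to $\R/\Z$ with compact support in $O\setminus L$ is a sum of maps with compact supports in the $O_i$. Each summand is null-homotopic, so (ii) fails.

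``(ii)$\Rightarrow$(iii)'': Let $L$ be the union of the simplices that have a vertex in $F$ or an edge in $\delta U$. Let $f$ be a twist supported in $O\setminus L$, and let $K_0$ be the subcomplex of simplices disjoint from its support. Then $f$ defines a class in $H^1(K,K_0;\Z)$ whose image in $H^1(K;\Z)$ is nonzero. Only finitely many edges lie outside $K_0$, and each has both endpoints in $U\setminus F$. So any cocycle representing the class is as required.

``(iii)$\Rightarrow$(ii)'': Let $F$ consist of the vertices of all simplices that meet $L$ or have an edge in $\delta U$, and let $z$ be the cocycle given by (iii). On a simplex with vertices $w_0,\ldots,w_k$ put $f(\sum t_iw_i):=\sum t_i\,z(w_0,w_i)\bmod1$. The cocycle identity makes $f$ well defined. Its degree on a closed edge path is the sum of $z$ along that path. It is supported on the finitely many simplices that have an edge on which $z\neq0$, and these lie in $O\setminus L$.
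\end{proof}

\begin{lemma}\label{iterate}
On valid codes, $\Prop(c,n)$ is $\Pi^0_{2n}(X)$, uniformly in $n\geq1$.
\end{lemma}
\begin{proof}
As $\widehat{U_c}$ is compact and open, $\Prop(c,n+1)$ holds iff $\widehat{U_c}$ contains infinitely many $n$-proper ends. This says that for every $k$ there are valid $c_1,\ldots,c_k$ such that the $\widehat{U_{c_i}}$ are pairwise disjoint subsets of $\widehat{U_c}$ and $\Prop(c_i,n)$ holds for each $i$. By Lemma \ref{codes}, validity, disjointness and inclusion are decidable in $X'$. So each step of the recursion adds two quantifiers to Lemma \ref{base}.
\end{proof}

By compactness, a clopen set contains a singular end iff it is not plain. It contains exactly one iff it is not plain and, whenever it is split into two clopen sets, one of them is plain. Both conditions are first-order in the algebra of clopen sets. By Lemma \ref{codes} they are therefore $\Delta^0_N(X)$ for some fixed $N$.

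Since the sets of $n$-proper ends are closed, $n\in\rho(M)$ holds iff there is a valid $c$ such that
\begin{itemize}
\item $\widehat{U_c}$ contains exactly one singular end,
\item $\Prop(c,n+1)$ fails, and
\item $\Prop(c',n)$ holds for each valid $c'$ such that $\widehat{U_{c'}}$ is a subset of $\widehat{U_c}$ that is not plain.
\end{itemize}
By Lemma \ref{iterate}, this is $\Sigma^0_{2n+2}(X)$ uniformly in $n\geq N$. The finitely many smaller $n$ do not matter, and Proposition \ref{invariantBound} follows.

\section{Proof of Proposition \ref{examples}}

Let $\Delta\subseteq\C$ be the open unit disc and put $\varphi_k(z):=4^{-k-1}(z+2)$. The closed discs $\varphi_k(\overline\Delta)$ are pairwise disjoint, lie in the right half of $\Delta$, and converge to $0$. For odd $n$ and $\tau=(k_1,\ldots,k_j)$ with $0\leq j\leq n+1$, define
\[
\varphi_{n,\tau}(z):=4n+\varphi_{k_1}\circ\cdots\circ\varphi_{k_j}(z),\qquad a_{n,\tau}:=\varphi_{n,\tau}(0).
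\]
With $C\subseteq[0,1]$ the middle-thirds Cantor set, the \emph{$n$-th block} is $(4n-C)\cup\{a_{n,\tau} : |\tau|\leq n+1\}$, and $4n$ is its \emph{root}. The union $Z$ of all blocks is a closed, totally disconnected subset of $\R$ with a computable distance function.

The points $p=a_{n,\tau}$ with $|\tau|=n+1$ are called \emph{sites}. For these we write $\varphi_p:=\varphi_{n,\tau}$ and $\Delta_p:=\varphi_p(\Delta)$. The discs $\overline{\Delta_p}$ are pairwise disjoint, and $\overline{\Delta_p}\cap Z=\{p\}$.

Let $S$ be a set of sites. An \emph{$S$-surface} is obtained from $\C\setminus(Z\cup\bigcup_p\Delta_p)$ by gluing a connected orientable surface $N_p$ to each circle $\partial\Delta_p$. Here $N_p$ has one boundary circle and a finite nonzero number of punctures. Its genus is $1$ if $p\in S$ and $0$ otherwise.

\begin{lemma}\label{template}
For every $X$ there is a $\Pi^0_1(X)$ set $S$ of sites such that $\rho(M)\notin\Sigma^0_{n\mapsto2n+2}(X)$ for every $S$-surface $M$.
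\end{lemma}
\begin{proof}
Take $A$ and $R$ from Lemma \ref{separate}. Put the site $a_{n,(k_1,\ldots,k_{n+1})}$ into $S$ iff
\[
k_{n+1}=0\quad\text{or}\quad(\forall\ell)\ R(\langle n,k_1,\ldots,k_{n+1},\ell\rangle).
\]
Let $M$ be an $S$-surface. Each point of $Z\cup\{\infty\}$ that is not a site has arbitrarily small neighborhoods in the Riemann sphere bounded by a circle that avoids $Z$ and all $\overline{\Delta_p}$. The corresponding parts of $M$ determine one end. So $E(M)$ arises from $Z\cup\{\infty\}$ by replacing each site $p$ with finitely many isolated points, the punctures of $N_p$.

We first find the distinguished ends. A point of $4n-C$ other than the root has a clopen neighborhood without isolated points. The punctures and the remaining points $a_{n,\tau}$ with $|\tau|\geq1$ have countable clopen neighborhoods, in which the isolated points are dense. Each neighborhood of a root contains both isolated ends and open copies of the Cantor set, so the roots are singular. Their limit $\infty$ is singular too. Hence the distinguished ends are exactly the roots.

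Next we show that the proper ends are the accumulation points of $S$. For $p\in S$, the piece $N_p$ contains a nonseparating annulus. A map that winds once across this annulus and vanishes elsewhere is a twist. So the accumulation points of $S$ are proper. Any other end is surrounded by a set $O$ whose boundary is one circle and whose closure embeds in $\Sph^2$. Let $f:M\to\R/\Z$ have compact support in $O$. The extension of $f|_O$ by zero to $\Sph^2$ lifts to a real function $g$. This function is constant on the connected set $\partial O$, and we may assume that the constant is $0$. Extending $g|_{\overline O}$ by zero to $M$ gives a lift of $f$. So $f$ is not a twist.

Let $S^{[0]}:=S$ and let $S^{[j+1]}$ be the set of accumulation points of $S^{[j]}$. For $j\geq1$, the set of $j$-proper ends is thus $S^{[j]}$. Induction on $j$ shows that $S^{[j]}$ meets the $n$-th block only in points $a_{n,\tau}$ with $|\tau|\leq n+1-j$. It also shows that, for $|\tau|=n+1-j$,
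\[
a_{n,\tau}\in S^{[j]}\ \Leftrightarrow\ (\exists^\infty k_1)\cdots(\exists^\infty k_j)\ a_{n,\tau k_1\cdots k_j}\in S.
\]
The clause $k_{n+1}=0$ has no effect on the innermost quantifier $\exists^\infty$. Hence the root $4n$ is $(n+1)$-proper iff $n\notin A$, and it is never $(n+2)$-proper. On the other hand, the clause ensures that $a_{n,\tau}\in S^{[1]}$ whenever $|\tau|=n-1$. It follows that the root is always $n$-proper.

So the root $4n$ has proper rank $n$ if $n\in A$, and the even proper rank $n+1$ otherwise. The odd elements of $\rho(M)$ therefore form the set $A$, and Lemma \ref{separate}(i) applies.
\end{proof}

\begin{lemma}\label{fold}
If $S$ is $\Pi^0_1$, some $S$-surface has a computable atlas whose transition maps are restrictions of the identity.
\end{lemma}
\begin{proof}
Let $q(z):=z(z^3-1/64)$. Its set $Q$ of zeros consists of four points of modulus at most $1/4$. Put
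\[
V:=\{(z,w) ~:~ z\in\Delta\setminus Q,\ w^2=q(z)\},\qquad
\Omega:=\C\setminus\Big(Z\cup\bigcup_p\varphi_p(\{|z|\leq1/2\})\Big).
\]
The set $\Omega$ is c.e.\ open. The surface $V$ is a double cover of $\Delta\setminus Q$. It has six ends, and by the Riemann-Hurwitz formula its genus is $1$. Over the annulus $1/2<|z|<1$ it has two sheets $w=\pm z^2\sqrt{1-(4z)^{-3}}$, with the principal root.

For each site $p$, glue a copy $V_p$ of $V$ to $\Omega$ by identifying $(z,w)$ on the positive sheet with $\varphi_p(z)$. If $p\notin S$, also identify $(z,w)$ with $(z,-w)$ throughout $V_p$. Call the result $M$. The frontier of a glued annulus lies over $|z|=1$ in $\Omega$ and over $|z|=1/2$ in $V_p$, so $M$ is Hausdorff. For $p\in S$ the piece $N_p$ has genus $1$ and five punctures. For $p\notin S$ it is a disc with four punctures. Thus $M$ is an $S$-surface.

The natural map $M\to\C$ is a local homeomorphism, and the charts will be restrictions of it. We take one chart for each rational disc with closure in $\Omega$. We also take one for each rational disc with closure in some $\varphi_p(\Delta\setminus Q)$, together with a branch of $w$ on that disc. The intersection of two discs is connected, so two charts overlap either nowhere or over the whole intersection. Suppose the discs meet. Then the charts overlap exactly in the following cases:
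\begin{itemize}
\item Both come from $\Omega$.
\item Both come from $V_p$, and the branches agree on the intersection or $p\notin S$.
\item One comes from $\Omega$ and one from $V_p$, and the branch is positive on the intersection or $p\notin S$.
\end{itemize}
Branches can be compared effectively because $w\neq0$. So overlapping is c.e., and the atlas is computable.
\end{proof}

For complete metrics we use a variant of the classical remetrization of $G_\delta$ sets. The level $\Sigma^0_3$ reflects the fact that compactness of a computable Polish space is $\Pi^0_3$-complete \cite{melnikovnies}.

\begin{lemma}\label{delete}
Let $(P,d)$ be a computable Polish space. Let $u_i:P\to[0,\infty)$ be uniformly computable functions whose zero sets $F_i$ are nowhere dense. If $I\subseteq\N$ is $\Sigma^0_3$, then $Y:=P\setminus\bigcup_{i\in I}F_i$ is homeomorphic to a computable Polish space.
\end{lemma}
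\begin{proof}
Write $i\in I\Leftrightarrow(\exists k)(\exists^\infty s)\,G(i,k,s)$ with $G$ computable. Let $g_{i,k}$ be the function on $[0,\infty)$ that takes the value $|\{s<t : G(i,k,s)\}|$ at each integer $t$ and is linear in between. Define $h_{i,k}(x):=g_{i,k}(1/u_i(x))$ for $x\notin F_i$.

If $g_{i,k}$ is bounded, it is eventually constant, and we extend $h_{i,k}$ continuously to $P$. If it is unbounded, then $i\in I$, and $h_{i,k}(x)\to\infty$ as $u_i(x)\to0$. In both cases $h_{i,k}$ is continuous on $Y$. So
\[
d^*(x,y):=d(x,y)+\sum_{i,k}2^{-i-k}\min\{1,|h_{i,k}(x)-h_{i,k}(y)|\}
\]
is a compatible metric on $Y$.

A $d^*$-Cauchy sequence has a limit $x$ in $P$, and every $h_{i,k}$ is bounded along it. For $i\in I$ some $g_{i,k}$ is unbounded, so $x\notin F_i$. Hence $d^*$ is complete. By the effective Baire category theorem \cite{brattka}, there is a computable sequence that is dense in $P$ and avoids all the $F_i$. The $h_{i,k}$ are uniformly computable on this sequence, and therefore so is $d^*$.
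\end{proof}

\begin{lemma}\label{cut}
If $S$ is $\Pi^0_3$, some $S$-surface is a computable Polish space.
\end{lemma}
\begin{proof}
Let $N\subseteq\overline\Delta\times[0,1]$ be the closed unit disc with a rational polyhedral handle attached away from its center and its boundary. Let $F$ be a rational polygonal meridian of the handle. In the plane $\C\times\{0\}\subseteq\R^3$, replace each $\overline{\Delta_p}$ with the image of $N$ under the similarity extending $\varphi_p$. Write $F_p$ for the image of $F$.

The resulting set $P$ is closed in $\R^3$. It has a computable dense sequence, formed from the rational points of the c.e.\ open set $\C\setminus(Z\cup\bigcup_p\overline{\Delta_p})$ and the images of a computable dense sequence in $N$. The sets $Z$ and $F_p$ are nowhere dense in $P$ and have uniformly computable distance functions. By Lemma \ref{delete}, the space $P\setminus(Z\cup\bigcup_{p\notin S}F_p)$ is homeomorphic to a computable Polish space. Its piece $N_p$ has genus $1$ and one puncture if $p\in S$, and genus $0$ and three punctures otherwise. So it is an $S$-surface.
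\end{proof}

For Proposition \ref{examples}(i), apply Lemma \ref{template} with $X=\emptyset$ and then Lemma \ref{fold}. For (ii), apply it with $X=\emptyset''$ and then Lemma \ref{cut}.

\section{Proof of Proposition \ref{triangulate}}

A compact surface has a finite triangulation, so assume that the surface $M$ is noncompact. Consider a sequence of pairs $B_i\subseteq B_i^+$ of nonempty open subsets of $M$, and write $B_J:=\bigcup_{j\in J}B_j$. Call the sequence an \emph{$X$-effective base} if the following hold, where $J$ ranges over finite sets:
\begin{itemize}
\item[(a)] For every point $x$ and neighborhood $O$ of $x$, there is an $i$ with $x\in B_i$ and $B_i^+\subseteq O$.
\item[(b)] Each $B_i$ lies in a compact connected subset of $\overline{B_i^+}$.
\item[(c)] The relations $B_i\cap B_j=\emptyset$ and $B_i^+\cap B_j=\emptyset$ are $X$-decidable, and $\overline{B_i}\subseteq B_J$ is $X$-c.e.
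\item[(d)] The properties ``$B_J$ is not planar'' and ``$B_J$ is not orientable'' are $X$-c.e.
\end{itemize}
We first extract such a base from each kind of presentation, and then build a triangulation from it. The next two lemmas relativize.

\begin{lemma}\label{baseAtlas}
If $M$ has a computable atlas, it has a $\emptyset'$-effective base.
\end{lemma}
\begin{proof}
Let $B_i=B_i^+$ run through the preimages, under the charts, of the rational discs whose closures lie in the image of the chart. Then (a) and (b) hold. In each chart, the $B_j$ appear as uniformly c.e.\ open sets. So both $B_i\cap B_j\neq\emptyset$ and $\overline{B_i}\subseteq B_J$ are c.e., which gives (c).

The local degree $\pm1$ of a transition map at a rational point is computable, as the winding number of the image of a small circle. The set $B_J$ is nonorientable iff there is a cyclic sequence of discs from $J$, with chosen points in consecutive intersections, at which the product of these degrees is $-1$. This is c.e.

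The graph $K_{3,3}$ embeds in the punctured torus and in the M\"obius band, but not in the plane. So $B_J$ is nonplanar iff it contains a copy of $K_{3,3}$. This holds iff there are six \emph{vertex sets} and nine \emph{edge sets}, indexed by the vertices and edges of $K_{3,3}$, such that:
\begin{itemize}
\item Each is a connected finite union of discs $B_i$ with $\overline{B_i}\subseteq B_J$.
\item The vertex sets are pairwise disjoint, and so are the edge sets.
\item Each edge set meets exactly the vertex sets of its two endpoints.
\end{itemize}
Indeed, such sets are obtained by thickening a copy of $K_{3,3}$. Conversely, polygonal trees in the vertex sets, joined by polygonal arcs in the edge sets, form a graph with a $K_{3,3}$ minor. By (c), the existence of these sets is $\emptyset'$-c.e.
\end{proof}

The oracle was used only to decide whether two coordinate discs meet. If this is decidable, the argument below gives a computable triangulation.

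The next proof uses effective \v Cech cohomology, an idea taken from \cite{abelian,compcomp,spectra}.

\begin{lemma}\label{baseMetric}
If $M$ is a computable Polish space, it has a $\emptyset'''$-effective base.
\end{lemma}
\begin{proof}
Let $(B_i,B_i^+)$ run through the pairs of basic balls $(B(x_j,r),B(x_j,s))$ with $0<r<s<1$ such that:
\begin{itemize}
\item $B(x_j,s)$ is totally bounded.
\item For every rational $\varepsilon>0$, each special point of $B(x_j,r)$ is joined to $x_j$ by an $\varepsilon$-chain of special points of $B(x_j,s)$.
\end{itemize}
These conditions are $\Pi^0_3$ and $\Pi^0_2$, so $\emptyset'''$ can list the pairs.

(a): Given $x\in O$, choose a rational $s<1$ such that $B(x,2s)$ is a relatively compact subset of $O$. Choose a connected open set $G$ with $x\in G\subseteq B(x,s/2)$, and a rational $r<s/2$ with $B(x,2r)\subseteq G$. If $d(x,x_j)<r$, then $x\in B(x_j,r)\subseteq G\subseteq B(x_j,s)\subseteq B(x,2s)$. The required chains exist inside $G$.

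(b): The set $\overline{B_i^+}$ is compact because the metric is complete. In a compact metric space, points joined by $\varepsilon$-chains for all $\varepsilon$ lie in one component. So the component of the center in $\overline{B_i^+}$ contains all special points of $B_i$. Being closed, it contains $B_i$.

(c): Two open balls meet iff they share a special point, which is $\Sigma^0_1$. Write $B_j=B(y_j,r_j)$. By compactness, $\overline{B_i}\subseteq B_J$ holds iff there is a rational $\eta>0$ such that each special point $x\in B_i$ has $d(x,y_j)\leq r_j-\eta$ for some $j\in J$. This is $\Sigma^0_2$ in the data of the balls.

(d): Let $J\neq\emptyset$ and $u(x):=\max(\{0\}\cup\{r_j-d(x,y_j):j\in J\})$. Map $M$ into the Hilbert cube by
\[
\Psi(x):=\big(u(x),\ u(x)\min\{1,d(x,x_0)\},\ u(x)\min\{1,d(x,x_1)\},\ \ldots\big).
\]
This map is injective on $B_J$ and sends exactly the complement of $B_J$ to $0$. The set $\overline{B_J}$ is compact, and $\partial B_J\neq\emptyset$ because $M$ is connected and noncompact. So $Y:=\Psi(M)$ is the one-point compactification of $B_J$. With the dense sequence $(\Psi(x_i))_i$ it is a compact computable Polish space, uniformly in the data of the balls.

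In positive degrees, the \v Cech cohomology of $Y$ with coefficients in $\Z/2$ is the compactly supported cohomology of $B_J$ (see \cite[Chapter~6]{spanier}). By Poincar\'e duality, the cup product on $\check H^1(Y)$ corresponds to the mod $2$ intersection of closed curves in the components of $B_J$. Hence $B_J$ is nonplanar iff $\alpha\beta\neq0$ for some $\alpha,\beta\in\check H^1(Y)$. It is nonorientable iff $\alpha^2\neq0$ for some $\alpha\in\check H^1(Y)$.

As in (c), it is $\Sigma^0_2$ whether finitely many basic balls cover $Y$, and $\Sigma^0_1$ whether they have a common point. So $\emptyset'$ computes finite covers $\mathcal U_k$ of $Y$ by basic balls of radii below $2^{-k}$, together with their nerves. We can require each ball $B(y,r)$ of $\mathcal U_{k+1}$ to satisfy $d(y,y')+r<r'$ for some ball $B(y',r')$ of $\mathcal U_k$. This yields refinement maps. Then $\check H^*(Y)$ is the direct limit of a $\emptyset'$-computable sequence of finite rings, the cohomology rings of the nerves. A product is nonzero in the limit iff its image is nonzero at every later stage. Thus both properties in (d) are $\Sigma^0_2(\emptyset')=\Sigma^0_3$ in the data of the balls.
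\end{proof}

For a tree $T\subseteq2^{<\omega}$ we write $[T]$ for its set of infinite paths, and $[\sigma]$ for the set of infinite extensions of a string $\sigma$. Call trees $T\supseteq T_1\supseteq T_2$ an \emph{$X$-triple} if $T$ is nonempty, has no dead ends and is $X'$-computable, and $T_1,T_2$ are $\Pi^0_2(X)$.

\begin{lemma}\label{trees}
If $M$ has an $X$-effective base, then $(E(M),E_1(M),E_2(M))$ is homeomorphic to $([T],[T_1],[T_2])$ for some $X$-triple.
\end{lemma}
\begin{proof}
Using (c), compute numbers $k_0<k_1<\cdots$ such that the sets $V_n:=B_0\cup\cdots\cup B_{k_n}$ satisfy $\overline{V_n}\subseteq V_{n+1}$. Put $V_n:=\emptyset$ for $n<0$. For each $n\geq0$, search for a finite set $I_n$ such that
\[
\overline{V_n}\subseteq V_{n-1}\cup B_{I_n},\qquad\text{and}\qquad
\overline{B_i}\subseteq V_{n+1},\quad B_i^+\cap V_{n-2}=\emptyset\quad\text{for all }i\in I_n.
\]
The search succeeds by (a), since the compact set $\overline{V_n}\setminus V_{n-1}$ lies in the open set $V_{n+1}\setminus\overline{V_{n-2}}$.

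Let $\Gamma$ be the graph with vertices $v=(n,i)$, where $i\in I_n$. Write $B_v:=B_i$, and join distinct vertices whose sets meet. The $B_v$ cover $M$, so $\Gamma$ is infinite and connected. Adjacent vertices have first coordinates differing by at most $2$, so $\Gamma$ is an $X$-computable complex. By (b), each $B_v$ lies in a compact connected set $G_v$ that avoids $V_{n-2}$. The family $(G_v)_v$ is therefore locally finite.

We claim that $U\mapsto B_U:=\bigcup_{v\in U}B_v$ identifies the ends of $\Gamma$ with those of $M$. Suppose $\delta U$ is finite. The boundary of $B_U$, and its intersection with the set belonging to the complement of $U$, are covered by the $B_v$ with $v$ an endpoint of an edge in $\delta U$. Also, $B_U$ is relatively compact iff $U$ is finite. So we get an embedding of Boolean algebras. To see that it is onto, let $O\subseteq M$ have compact boundary and put $U:=\{v:B_v\subseteq O\}$. All but finitely many $G_v$ avoid $\partial O$, and each of these lies inside or outside $O$. Hence $\delta U$ is finite, and $B_U$ differs from $O$ by a relatively compact set. This proves the claim.

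The clopen set $\widehat{B_U}$ meets $E_1(M)$ iff
\begin{equation}\label{nonplanar}
\text{for every finite $F$ there is a finite $J\subseteq U\setminus F$ such that $B_J$ is not planar.}
\end{equation}
Indeed, if $B_{U\setminus F}$ surrounds a nonplanar end, it contains a compact nonplanar subsurface, which finitely many of the $B_v$ cover. If all ends in $\widehat{B_U}$ are planar, then outside a compact set $B_U$ is covered by finitely many disjoint planar open sets, and \eqref{nonplanar} fails. By (d), condition \eqref{nonplanar} is $\Pi^0_2(X)$. The same argument applies to $E_2(M)$ and orientability.

Apply Lemma \ref{codes} to $\Gamma$, and use $X'$ to list the valid codes as $c_0,c_1,\ldots$. For $\sigma\in2^{<\omega}$, let $U^\sigma$ be the set of vertices $v$ such that $v\in U_{c_i}\Leftrightarrow\sigma(i)=1$ for all $i<|\sigma|$. Let $T$ consist of the $\sigma$ with $U^\sigma$ infinite. For $j=1,2$, let $T_j$ consist of the $\sigma$ for which $\widehat{B_{U^\sigma}}$ meets $E_j(M)$. These trees form an $X$-triple, and Stone duality provides the homeomorphism.
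\end{proof}

The first half of the next proof is a tree version of the passage from $\Delta^0_2$ to c.e.\ presentations of Boolean algebras (compare \cite{odintsov}). The surface is then assembled as in \cite{richards}.

\begin{lemma}\label{realize}
For every $X$-triple there is an $X$-triangulable surface $M^*$ whose triple of ends is homeomorphic to $([T],[T_1],[T_2])$. It can be chosen planar if $[T_1]=\emptyset$, and orientable if $[T_2]=\emptyset$.
\end{lemma}
\begin{proof}
Fix an $X$-computable approximation to $T$. At stage $s$, grow a tree of height $s$ from the empty string as follows. A node $\sigma$ of length less than $s$ receives those children that the approximation accepts at stage $s$, or the child $\sigma0$ if it accepts neither. Let $L_s$ be the set of nodes of length $s$. Since $T$ has no dead ends, for each $n$ there is an $s(n)\geq n$ such that
\begin{equation}\label{settled}
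\{\tau{\upharpoonright}n ~:~ \tau\in L_s\}=T\cap2^n\qquad\text{for all }s\geq s(n).
\end{equation}
For a string $\tau$, let $\near_s(\tau)$ be the leftmost among the elements of $L_s$ that share the longest prefix with $\tau$. Form a tree $P$ whose $s$-th level is $L_s$, taking $\near_s(\tau)$ as the parent of $\tau\in L_{s+1}$. This tree is an $X$-computable complex, possibly with dead ends.

By \eqref{settled}, the first $n$ bits are constant along each path of $P$ from level $s(n)$ on. Taking limits therefore defines a continuous map $\pi:[P]\to[T]$. For $\xi\in T\cap2^n$, let $P_\xi$ consist of the nodes of level at least $s(n)$ that extend $\xi$. The paths that enter $P_\xi$ form the set $\pi^{-1}[\xi]$. This set is nonempty by K\"onig's lemma, so $\pi$ is onto by compactness.

To see that $\pi$ is injective, let $\tau,\tau'\in L_{s+1}$ have different parents, and let $\xi$ be their longest common prefix. Some element of $L_s$ extends $\xi$, since otherwise $\near_s(\tau)=\near_s(\tau')$. Hence both parents extend $\xi$. So once two paths have separated, the length of the common prefix of their nodes never increases, and their limits differ. Thus $\pi$ is a homeomorphism.

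For $j=1,2$, write $\sigma\in T_j\Leftrightarrow(\forall k)(\exists t)\,R_j(\sigma,k,t)$ with $R_j$ computable in $X$. Then
\[
H_j:=\{\sigma ~:~ (\forall\tau\preceq\sigma)(\forall k\leq|\sigma|)(\exists t)\ R_j(\tau,k,t)\}
\]
is an $X$-c.e.\ tree with $[H_j]=[T_j]$. If $[T_j]=\emptyset$, replace $H_j$ with $\emptyset$. Enumerate $H_j$ without repetition, at most one string per stage. When $\sigma$ appears at stage $s$, put a \emph{$j$-mark} on the node $\near_s(\sigma)$ of $P$.

Fix $n$. Since $[H_j]\subseteq[T]$, all but finitely many $\sigma\in H_j$ extend a member of $T\cap2^n$ and appear after stage $s(n)$. Each such $\sigma$ marks a node of $P_{\sigma\upharpoonright n}$. By K\"onig's lemma, $P_\xi$ therefore contains infinitely many $j$-marks iff $[\xi]$ meets $[T_j]$. So the $j$-marks accumulate exactly at $\pi^{-1}[T_j]$.

For each node of $P$, take a sphere with one hole for each adjacent node. Add a handle if the node has a $1$-mark, and a crosscap if it has a $2$-mark. Glue these pieces along the edges of $P$. The resulting surface $M^*$ has an $X$-computable triangulation, since $X$ computes each piece and its neighbors. Its ends are the paths of $P$. An end is nonplanar iff marks of either kind accumulate at it, and nonorientable iff $2$-marks do. As $T_2\subseteq T_1$, the triple is the required one. Finally, $M^*$ is orientable if there are no $2$-marks, and planar if there are no marks at all.
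\end{proof}

Suppose now that $M$ has an $X$-effective base. Lemmas \ref{trees} and \ref{realize} give an $X$-triangulable surface $M^*$ with the same triple of ends. It remains to match the genus and the orientability class.
\begin{itemize}
\item If $E_2(M)\neq\emptyset$, they already agree.
\item If $E_2(M)=\emptyset\neq E_1(M)$, then $M^*$ is orientable of infinite genus. We add zero, one or two crosscaps according to whether $M$ is orientable, odd or even.
\item If $E_1(M)=\emptyset$, then $M^*$ is planar and $M$ has finite genus. We add the corresponding finite number of handles or crosscaps.
\end{itemize}
In each case only finitely many simplices change, and the triple of ends stays the same. By Fact \ref{classification}, the modified surface is homeomorphic to $M$. So every noncompact surface with an $X$-effective base is $X$-triangulable. Together with the relativizations of Lemmas \ref{baseAtlas} and \ref{baseMetric}, this proves Proposition \ref{triangulate}.

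\end{document}
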